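# The thermodynamic laws determine the entropy of isolated systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilbert, Hänggi and Dunkel compared five microcanonical entropies and found that only the Gibbs volume entropy obeys the zeroth, first and second law. We remove the restriction to a list of candidates and allow the zeroth law to hold on an arbitrary thermometric scale. Two of the laws then already determine the entropy. The zeroth and first law force the Gibbs entropy. The zeroth and second law, under a weak growth condition and without any use of adiabatic invariance, force $S=c\ln\int_0^E e^{aE'}\omega(E')\,dE'+bE$, where $\omega$ is the density of states and $a,b,c$ are universal constants. This is the Gibbs entropy whenever the definition of temperature contains no fixed energy scale. The first and second law alone leave infinitely many entropies. For bounded spectra, the setting of the negative-temperature controversy, no nontrivial entropy obeys both the zeroth and the first law on any scale.

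## I. Introduction

Experiments on nuclear spins [1] and ultracold atoms [2] prepare nearly isolated systems whose density of states (DoS) $\omega$ decreases with energy. Whether such systems have a negative temperature depends on the definition of the microcanonical entropy. The Boltzmann entropy $S_B=\ln(\epsilon\omega)$ gives one answer. The Gibbs entropy $S_G=\ln\Omega$, where $\Omega$ is the integrated DoS, gives the other [3–7].

Hilbert, Hänggi and Dunkel [8], building on Gibbs [9] and Hertz [10], turned the laws of thermodynamics into exact conditions on a finite system. Among five candidates, only $S_G$ met all three. Their analysis leaves three gaps. First, an entropy outside the list might do equally well, a possibility raised in their outlook. Second, their zeroth law averages the temperature $T$. If one averages $1/T$ instead, the Boltzmann entropy passes [8,9], so the verdict seems to depend on the scale of the thermometer. Third, $S_G$ itself can violate their zeroth law when the spectrum is bounded, and one may hope for a better entropy in exactly the disputed case.

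The closest later result is due to Campisi [11]. He showed that exactness of $\delta Q/T$, which is the condition called the first law in Ref. [8], gives $S=f(\Omega)$, and that the ideal gas law then fixes $f=\ln$. That argument rests on adiabatic invariance and on a calibration, and does not say what the laws of thermal contact imply. Recently, Ding [12] proved that no temperature predicts the direction of every mean heat transfer between finite systems. The zeroth law therefore cannot be imposed in that stronger sense, and we keep the averaged form of Ref. [8].

Here we treat the entropy and the thermometric scale as unknowns and solve the laws for both. The entropy may depend in any way on the Hamiltonian, including on particle numbers, and no continuity in the Hamiltonian is assumed beyond what the first law requires. Section II fixes the setting. Sections III, IV and V treat the zeroth, first and second law, and Sec. VI gives examples that delimit the results.

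Our main finding (Result 2) is that the two laws of thermal contact produce the volume form of the entropy by themselves. Together with Result 1, it closes the three gaps: there is no further entropy, no other scale helps, and bounded spectra admit no exact solution (Table I).

## II. The microcanonical distribution and entropy rules

### A. The microcanonical ensemble

We set $k_B=1$ and put each ground state at $E=0$. A system $\mathcal A$ with Hamiltonian $H$ has

$$
\omega_{\mathcal A}(E)=\mathrm{Tr}\,\delta(E-H),\qquad \Omega_{\mathcal A}(E)=\int_0^E\omega_{\mathcal A}(E')\,dE' .
$$

We assume that $\omega_{\mathcal A}$ is continuous for $E>0$, and that $0<\Omega_{\mathcal A}(E)<\infty$ there. The set where $\omega_{\mathcal A}>0$ is the *band*. A system is *gapless* if $\omega_{\mathcal A}>0$ for almost all $E>0$. An upper energy bound thus counts as a gap.

We write $(f*g)(E)=\int_0^E f(E')g(E-E')\,dE'$ and $\hat f(s)=\int_0^\infty f(E)e^{-sE}dE$. Weak coupling of $\mathcal A$ and $\mathcal B$ gives a system $\mathcal{AB}$ with DoS $\omega_{\mathcal{AB}}=\omega_{\mathcal A}*\omega_{\mathcal B}$. At total energy $E$, the energy $E'$ of $\mathcal A$ has the probability density

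$$
\pi_{\mathcal A}(E'|E)=\frac{\omega_{\mathcal A}(E')\,\omega_{\mathcal B}(E-E')}{\omega_{\mathcal{AB}}(E)} .\tag{1}
$$

Throughout, $\mathfrak C$ is a collection of systems that is closed under coupling.

### B. Entropy rules and thermometric scales

An *entropy rule* assigns to every $\mathcal A\in\mathfrak C$ a continuously differentiable function $S_{\mathcal A}$ on its band, and hence an inverse temperature $1/T_{\mathcal A}=S'_{\mathcal A}$. We call the rule *trivial* if $S'_{\mathcal A}(E)$ is one constant for all systems and energies. Below, "const" denotes an integration constant, which may depend on the system and on the interval of the band.

A *thermometric scale* is a real-analytic function $F$ on an open interval $J$, with $F'\neq0$ and with range containing all values of $S'$. The *reading* $\theta_{\mathcal A}(E)\in J$ is defined by

$$
S'_{\mathcal A}(E)=F\big(\theta_{\mathcal A}(E)\big).\tag{2}
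$$

For temperatures of one sign, $F(\theta)=1/\theta$ gives $\theta=T$, the choice of Ref. [8]. The scale $F(\theta)=\theta$ gives $\theta=1/T$ and allows both signs. Powers and logarithms of $T$ are also included.

## III. Zeroth law

### A. Formulation

We generalize the condition of Ref. [8] as follows.

(L0) *There is a thermometric scale on which the mean reading of each of two coupled systems equals the reading of the compound system:*

$$
\langle\theta_{\mathcal A}\rangle_E=\theta_{\mathcal{AB}}(E)=\langle\theta_{\mathcal B}\rangle_E\qquad\text{for all }\mathcal A,\mathcal B\in\mathfrak C .
$$

Define $u_{\mathcal A}=\theta_{\mathcal A}\omega_{\mathcal A}$ on the band and $u_{\mathcal A}=0$ elsewhere. So that the means exist, (L0) is understood to include local integrability of $u_{\mathcal A}$ on $[0,\infty)$. By Eq. (1), the law reads

$$
u_{\mathcal A}*\omega_{\mathcal B}=u_{\mathcal{AB}}=\omega_{\mathcal A}*u_{\mathcal B}.\tag{3}
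$$

We need this only for almost all $E$. An affine change of the reading preserves (L0), and we use this freedom to normalize $\theta$.

### B. One system fixes all readings

Titchmarsh's theorem [13] states that if $f$ and $g$ are locally integrable on $[0,\infty)$ and $f*g=0$ almost everywhere, then $f$ or $g$ vanishes almost everywhere. A nonzero factor can therefore be cancelled from a convolution identity. Applying this to Eq. (3) gives

$$
u_{\mathcal A}=k*\omega_{\mathcal A}\ \text{ for one system}\quad\Longrightarrow\quad u_{\mathcal B}=k*\omega_{\mathcal B}\ \text{ for all systems},\tag{4}
$$

$$
\omega_{\mathcal B}=\omega_{\mathcal A}*g\quad\Longrightarrow\quad u_{\mathcal B}=u_{\mathcal A}*g .\tag{5}
$$

Here $k$ and $g$ are locally integrable functions or multiples of $\delta$. In particular, if one system has a constant reading, the rule is trivial.

Where the transforms converge, Eq. (3) shows that the canonical mean reading

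$$
K(s)=\hat u_{\mathcal A}(s)/\hat\omega_{\mathcal A}(s)\tag{6}
$$

is the same function for all systems. The Gibbs temperature has $K(s)=1/s$, and the inverse Boltzmann temperature has $K(s)=s$. These two identities are known from the estimation theory of temperature [14,15]. What remains is to find which readings and scales the other laws allow.

## IV. First law

### A. Formulation

For a family of Hamiltonians $H_z$, the thermodynamic force must equal the mechanical one, $T\,\partial_zS=-\langle\partial_zH_z\rangle_E$ [3,8]. Since $-\langle\partial_zH_z\rangle_E=\partial_z\Omega_z/\omega_z$, this is the following condition.

(L1) *The entropy is continuously differentiable in $(E,z)$, and $\omega_z\,\partial_zS=\partial_z\Omega_z\,\partial_ES$.*

We impose (L1) near a single system $\mathcal X$ with band $(0,E_+)$, where $E_+\le\infty$. Call $\mathcal X$ *deformable* if, for each smooth $\chi$ with compact support in $(0,E_+)$, the collection contains a family through $\mathcal X$ with

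$$
\Omega_z=\Omega+z\chi\qquad(|z|\text{ small}).\tag{7}
$$

For a classical system with Hamiltonian $H$, such a family is defined by $\Omega(H_z)+z\chi(H_z)=\Omega(H)$.

### B. The zeroth and first law force the Gibbs entropy

**Result 1.** *Let $\mathfrak C$ contain a deformable system. Suppose that a nontrivial entropy rule obeys* (L0), *and obeys* (L1) *along the families* (7). *Then every system in $\mathfrak C$ is gapless, and*

$$
S_{\mathcal A}=c\ln\Omega_{\mathcal A}+\mathrm{const}\qquad\text{for all }\mathcal A\in\mathfrak C,\tag{8}
$$

*with one constant $c\neq0$. The reading is an affine function of $T$.*

The first step is known [8,10,11]. By (L1), the entropy is constant along the curves $\Omega_z(E)=\mathrm{const}$. Hence $S_z=f(\Omega_z)$, where $f=S_{\mathcal X}\circ\Omega^{-1}$ is continuously differentiable and independent of $\chi$. With $\varphi=F^{-1}$, we obtain

$$
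u_z=\omega_z\,\varphi\big(f'(\Omega_z)\,\omega_z\big).\tag{9}
$$

On the other hand, Eq. (3) for the deformed system and $\mathcal X$ gives $(u_z-u_0)*\omega=z\,\chi'*u_0$. By cancellation, $(u_z-u_0)/z$ is independent of $z$. Since $u_z$ is continuous on the band, $u_z(E)$ is an affine function of $z$ at every $E\in(0,E_+)$. We use this fact twice.

*The scale.* The rule is nontrivial, so $f'(\Omega(E))\ne0$ at some $E$. Choose $\chi(E)=0$ and $\chi'(E)=1$. Then $\Omega_z(E)$ is fixed while $\omega_z(E)=\omega(E)+z$ varies. By Eq. (9), $x\varphi(x)$ is affine on an interval of nonzero $x$. Thus $\varphi(x)=\theta_0+\theta_1/x$ there, with $\theta_1\neq0$ because $\varphi$ is injective. By analyticity, $(\theta-\theta_0)F(\theta)=\theta_1$ on all of $J$. We may therefore normalize $\theta=T$. In particular, $f'$ never vanishes, and Eq. (9) becomes $u_z=1/f'(\Omega_z)$.

*The entropy.* Now take any $E$ in the band and choose $\chi(E)=1$. Then $1/f'$ is affine near $\Omega(E)$. It is therefore affine on its whole domain, with some slope $\alpha$, and $u_z-u_0=\alpha z\chi$.

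For any $\mathcal B\in\mathfrak C$, subtract Eq. (3) at $z=0$ from Eq. (3) at $z\ne0$. This gives

$$
\chi'*u_{\mathcal B}=\alpha\,\chi*\omega_{\mathcal B}=\chi'*(\alpha\,\Omega_{\mathcal B}),
$$

so that $u_{\mathcal B}=\alpha\Omega_{\mathcal B}$ almost everywhere. Taking $\mathcal B=\mathcal X$ shows that $\alpha\ne0$. Since $u_{\mathcal B}$ vanishes outside the band while $\Omega_{\mathcal B}>0$, the system $\mathcal B$ is gapless. Finally, $T_{\mathcal B}=\alpha\Omega_{\mathcal B}/\omega_{\mathcal B}$, which is Eq. (8) with $c=1/\alpha$. This proves Result 1.

### C. Bounded spectra

The proof allows $E_+<\infty$, and it allows every member of $\mathfrak C$ to have a bounded spectrum. The conclusion that all systems are gapless is then a contradiction. Hence, *if a collection contains a deformable system and a system with a gap or an upper energy bound, no nontrivial entropy obeys both the zeroth and the first law.* This covers all piecewise or cutoff-dependent modifications of $S_G$ and $S_B$ that have a continuous inverse temperature.

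## V. Second law

### A. Formulation

Planck's version of the second law [8,16] requires that coupling does not lower the total entropy. We need only a weaker statement.

(L2) *For each pair $\mathcal A,\mathcal B\in\mathfrak C$ there is a finite constant $C_{\mathcal{AB}}$ such that, for all energies in the bands,*

$$
S_{\mathcal{AB}}(E_{\mathcal A}+E_{\mathcal B})\ge S_{\mathcal A}(E_{\mathcal A})+S_{\mathcal B}(E_{\mathcal B})-C_{\mathcal{AB}} .
$$

Planck's law is the case $C_{\mathcal{AB}}=0$. A violation of (L2) cannot be repaired by adding a constant to the entropy of each system, for example by changing the width $\epsilon$ in $S_B$.

The collection must not be too small (Sec. VI C). Fix any integer $n\ge1$, and let $\mathcal R$ be an ideal gas with $\omega_{\mathcal R}\propto E^{n-1}$. A *test system* is one with DoS proportional to $\omega_{\mathcal R}*w$, where

$$
w(E)=M+e^{\beta E}(1+\varepsilon\cos\kappa E),\tag{10}
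$$

with $\beta,\kappa>0$, $M\ge0$ and $0\le\varepsilon\le\beta/\sqrt{\beta^2+\kappa^2}$.

This $w$ is nondecreasing, and it resembles the oscillating example of Ref. [8]. A particle in a plane with $H=p^2/2m+V(q)$ has a DoS proportional to the area of $\{V<E\}$. Every test system is therefore realized by the gas together with one particle in a logarithmically confining potential. As $n$ is arbitrary, all systems involved may have as many degrees of freedom as desired.

We also assume a growth condition on the gas alone.

(G) *The canonical mean of $|\theta_{\mathcal R}|$ is finite at some temperature.*

### B. The zeroth and second law force the volume form

For real $a$, define

$$
\Omega^{(a)}_{\mathcal A}(E)=\int_0^E e^{aE'}\omega_{\mathcal A}(E')\,dE' .
$$

**Result 2.** *Let $\mathfrak C$ contain $\mathcal R$ and a test system for each function* (10). *Suppose that a nontrivial entropy rule obeys* (L0), (L2) *and* (G). *Then every system in $\mathfrak C$ is gapless, and there are real constants $a$, $b$ and $c>0$ such that*

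$$
S_{\mathcal A}(E)=c\ln\Omega^{(a)}_{\mathcal A}(E)+bE+\mathrm{const}\qquad\text{for all }\mathcal A\in\mathfrak C .\tag{11}
$$

*Conversely, on systems with $\omega>0$ for all $E>0$, the entropies* (11) *with $\mathrm{const}=0$ obey* (L0), (G) *and Planck's law.*

For the converse, take $u=e^{-aE}*\omega=e^{-aE}\Omega^{(a)}$ and $F(\theta)=c/\theta+b$. Equation (3) follows from associativity of the convolution, and (G) is immediate. Planck's law follows by the argument of Ref. [8]. The quantity $\Omega^{(a)}_{\mathcal{AB}}(E_{\mathcal A}+E_{\mathcal B})$ is the integral of $e^{a(E'+E'')}\omega_{\mathcal A}(E')\omega_{\mathcal B}(E'')$ over a triangle that contains the rectangle $[0,E_{\mathcal A}]\times[0,E_{\mathcal B}]$.

The direct statement is proved in four steps.

#### 1. Entropy growth rates

Let $\beta_0$ be the infimum of all $\beta\ge0$ for which $\int_0^\infty|u_{\mathcal R}|e^{-\beta E}dE<\infty$. It is finite by (G). Since $\hat\omega_{\mathcal R}\propto s^{-n}$ has no zeros, $K=\hat u_{\mathcal R}/\hat\omega_{\mathcal R}$ is holomorphic for $\mathrm{Re}\,s>\beta_0$. It is not constant, because the rule is nontrivial. For real $\beta>\beta_0$, the value $K(\beta)$ is an average of readings and so lies in $J$. We set

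$$
\psi(\beta)=F(K(\beta)).
$$

Define the growth rate $\sigma(\mathcal A)=\lim_{E\to\infty}S_{\mathcal A}(E)/E$. Holding one initial energy fixed in (L2) and sending the other to infinity gives

$$
\sigma(\mathcal{AB})\ge\max\{\sigma(\mathcal A),\sigma(\mathcal B)\}\tag{12}
$$

whenever the three rates exist.

Fix $\beta>\beta_0$ and $\kappa>0$. Consider a system with $\omega\propto\omega_{\mathcal R}*g*w$, where $w$ is given by Eq. (10), and either $g=\delta$ or $g\ge0$ with $0<\hat g(\beta)<\infty$. By Eq. (5), its reading is $(u_{\mathcal R}*g*w)/(\omega_{\mathcal R}*g*w)$. Equation (A1) of Appendix A shows that, as $E\to\infty$,

$$
\theta(E)=K(\beta)+\frac{\mathrm{Re}(\Delta\,\zeta e^{i\kappa E})}{1+\mathrm{Re}(\zeta e^{i\kappa E})}+o(1),\tag{13}
$$

where

$$
\Delta=K(\beta+i\kappa)-K(\beta),\qquad
\zeta=\varepsilon\,\frac{\hat\omega_{\mathcal R}(\beta+i\kappa)\,\hat g(\beta+i\kappa)}{\hat\omega_{\mathcal R}(\beta)\,\hat g(\beta)} .\tag{14}
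$$

Note that $|\zeta|\le\varepsilon$. For $\varepsilon$ below a threshold that depends only on $\beta$ and $\kappa$, the periodic function in Eq. (13) stays in a compact part of $J$. Integrating Eq. (2) then gives $\sigma=\Sigma(|\zeta|)$, where

$$
\Sigma(r)=\frac1{2\pi}\int_0^{2\pi}F\!\left(K(\beta)+\frac{r\,\mathrm{Re}(\Delta e^{it})}{1+r\cos t}\right)dt .\tag{15}
$$

In particular, a test system with $\varepsilon=0$ has the rate $\psi(\beta)$.

#### 2. The second law makes the rate independent of the modulation

Let $\mathcal A$ be the test system with parameters $\beta,\kappa$, small $\varepsilon$ and $M=0$. Put $\rho=\beta/|\beta+i\kappa|$. Then $\sigma(\mathcal A)=\Sigma(\varepsilon\rho^n)$. We couple $\mathcal A$ to two different partners.

First, let $\mathcal B$ have $w=e^{\beta E}$. The convolution of the two functions $w$ is

$$
e^{\beta E}\left(E+\frac{\varepsilon}{\kappa}\sin\kappa E\right),
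$$

so the relative modulation dies out. By Eqs. (5) and (A2), $\theta_{\mathcal{AB}}\to K(\beta)$, and hence $\sigma(\mathcal{AB})=\psi(\beta)$. Equation (12) now gives

$$
\Sigma(r)\le\psi(\beta)\qquad\text{for all small }r\geq0.\tag{16}
$$

Second, let $\mathcal B$ have $w=M+e^{\beta'E}$ with $\beta_0<\beta'<\beta$, so that $\sigma(\mathcal B)=\psi(\beta')$. The compound system is of the form treated in step 1, with

$$
\hat g(s)\propto s^{-n}\left(\frac Ms+\frac1{s-\beta'}\right).
$$

Equation (12) gives $\Sigma(|\zeta|)\ge\psi(\beta')$ for every $M$. As $M\to\infty$, Eq. (14) yields $|\zeta|\to\varepsilon\rho^{2n+1}$, which does not depend on $\beta'$. Since $\Sigma$ is continuous,

$$
\Sigma(r)\ge\psi(\beta')\qquad\text{for all small }r\geq0\text{ and all }\beta'\in(\beta_0,\beta).\tag{17}
$$

At $r=0$, this says that $\psi$ is nondecreasing. Letting $\beta'\to\beta$ and using Eq. (16), we find that *the second law, although an inequality, enforces the identity*

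$$
\Sigma(r)=\psi(\beta)\qquad\text{for all small }r\geq0.\tag{18}
$$

#### 3. A differential equation for the mean reading

Let $y$ denote the fraction in Eq. (15). Its mean over $t$ is $-\tfrac12r^2\,\mathrm{Re}\,\Delta+O(r^3)$, and the mean of $y^2$ is $\tfrac12r^2|\Delta|^2+O(r^3)$. The order $r^2$ of Eq. (18) therefore reads

$$
2F'(K(\beta))\,\mathrm{Re}\,\Delta=F''(K(\beta))\,|\Delta|^2 .\tag{19}
$$

This holds for all $\beta>\beta_0$ and $\kappa>0$. Choose a real interval on which $K'\neq0$. For $\beta$ in this interval and small $\kappa$, we have $\Delta\ne0$, and Eq. (19) says that $\mathrm{Re}(1/\Delta)=F''/(2F')$ is independent of $\kappa$. Appendix B gives the expansion

$$
K'\,\mathrm{Re}\frac1\Delta=-\frac{K''}{2K'}+\frac{\kappa^2}{24}\,\{K\}'+O(\kappa^4),\tag{20}
$$

where $\{K\}=K'''/K'-\tfrac32(K''/K')^2$ is the Schwarzian derivative.

The order $\kappa^0$ gives $F''K'^2+F'K''=0$, that is, $\psi''=0$. As $\psi$ is analytic,

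$$
F(K(\beta))=c\beta+b_0\qquad\text{for all }\beta>\beta_0 .\tag{21}
$$

Here $c=F'K'\neq0$, and $c>0$ because $\psi$ is nondecreasing.

The order $\kappa^2$ shows that $\{K\}$ is a real constant $q$. A function with Schwarzian derivative $q$ is a ratio of two independent solutions of $v''+\tfrac12qv=0$ [17]. Thus $K$ is a real Möbius transform of one of

$$
\tan\lambda s,\qquad e^{-\lambda s},\qquad s\qquad(\lambda>0).\tag{22}
$$

By the identity theorem, this holds throughout $\mathrm{Re}\,s>\beta_0$.

#### 4. Only one solution survives

We use the fact that $\hat u_{\mathcal R}(s)=K(s)\hat\omega_{\mathcal R}(s)$, being a Laplace transform, tends to zero as $s\to+\infty$.

*Tangent.* A real Möbius transform of $\tan\lambda s$ has poles at arbitrarily large real $s$. This is impossible, since $K$ is holomorphic there.

*Exponential.* If the Möbius map sends $0$ to $\infty$, then $|K|$ grows like $e^{\lambda s}$, and $\hat u_{\mathcal R}$ does not tend to zero. Otherwise $K(s)=\sum_{j\ge0}c_je^{-j\lambda s}$, with absolute convergence for large $s$. Inverting the transform gives

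$$
u_{\mathcal R}(E)=\sum_{j\geq0}c_j\,\omega_{\mathcal R}(E-j\lambda).
$$

Hence $\theta_{\mathcal R}=c_0$ for $0<E<\lambda$, so $c_0\in J$. But then $F(K(\beta))$ tends to the finite value $F(c_0)$ as $\beta\to\infty$, which contradicts Eq. (21).

*Affine $K$: the Boltzmann case.* Normalize the reading so that $K(s)=s$. Decay of $\hat u_{\mathcal R}$ requires $n\ge2$. The gas and a pair of gases then have

$$
\theta_{\mathcal R}=\frac{n-1}{E},\qquad\theta_{\mathcal{RR}}=\frac{2n-1}{E}.
$$

By Eq. (21), $F(\theta)=c\theta+b_0$. Therefore, as $E\to0$,

$$
S_{\mathcal{RR}}(2E)-2S_{\mathcal R}(E)=c\ln E+O(1)\to-\infty ,
$$

which violates (L2).

*$K$ with a pole: the Gibbs case.* Normalize the reading so that $K(s)=1/(s+a)$. Then $u_{\mathcal R}=e^{-aE}*\omega_{\mathcal R}$. By Eq. (4), every system in $\mathfrak C$, whatever the growth of its DoS, has

$$
u_{\mathcal A}=e^{-aE}*\omega_{\mathcal A}=e^{-aE}\,\Omega^{(a)}_{\mathcal A}.
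$$

The right-hand side is positive for $E>0$, while $u_{\mathcal A}$ vanishes outside the band. So $\mathcal A$ is gapless.

Equation (21) and analyticity give $F(\theta)=c/\theta+b$ on $J$, with $b=b_0-ca$. Thus

$$
S'_{\mathcal A}=c\,\frac{e^{aE}\omega_{\mathcal A}}{\Omega^{(a)}_{\mathcal A}}+b .
$$

Integration yields Eq. (11), which completes the proof of Result 2.

### C. The remaining constants

The constant $c$ sets the unit of entropy, while $a$ and $b$ are universal inverse energies. For the gas, Eq. (11) gives

$$
\frac{E}{T_{\mathcal R}}=bE+c\left[\int_0^1x^{n-1}e^{-aE(1-x)}dx\right]^{-1}
=bE+cn\left[1+\frac{aE}{n+1}+\frac{a^2E^2}{(n+1)^2(n+2)}+O(E^3)\right].\tag{23}
$$

This is constant only if $a=b=0$. If the definition of temperature contains no fixed energy scale, dimensional analysis requires $T_{\mathcal R}\propto E$. Hence, *under the hypotheses of Result 2, a temperature without a built-in energy scale is a constant multiple of the Gibbs temperature.* The first law is then a consequence, provided that the integration constants do not depend on the control parameters.

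Result 2 also settles the choice of scale. The only possible scales are affine changes of $F(\theta)=c/\theta+b$. On the scale $\theta=T$ of Ref. [8], this forces $b=0$. On the scale $\theta=1/T$ there is no nontrivial solution. Averaging inverse temperatures therefore saves the zeroth law for $S_B$ only at the cost of the second law, and no other entropy avoids this cost.

### D. Systems in finite containers

The test systems have an exponentially growing DoS. This feature can be removed if the entropy is *cutoff independent*, meaning that two systems whose DoS agree on $(0,\Lambda)$ have the same entropy on $(0,\Lambda)$.

Suppose that $\mathfrak C$ contains $\mathcal R$ and, for each test DoS and each $\Lambda$, a system that matches it on $(0,\Lambda)$. It suffices to enclose the particle of Sec. V A by a distant wall, which makes $w$ constant above $\Lambda$. All partition functions are then finite at all positive temperatures.

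Now enlarge $\mathfrak C$ by every DoS that agrees on each bounded interval with the DoS of some member, and define its entropy through that agreement. A convolution on $(0,\Lambda)$ depends only on its factors on $(0,\Lambda)$. The enlarged collection is therefore closed under coupling, and it inherits (L0) and Planck's law. It contains the test systems, so Result 2 applies. Thus *a nontrivial cutoff-independent entropy that obeys* (L0), (G) *and Planck's law has the form* (11), *even if all systems in $\mathfrak C$ have a polynomially bounded DoS.*

## VI. Examples

### A. The zeroth law alone

For any $\alpha>0$, take

$$
u=\frac{E^{\alpha-1}}{\Gamma(\alpha)}*\omega,\qquad F(\theta)=\theta^{-1/\alpha}.
$$

The reading is the unbiased estimator of $T^\alpha$ considered in Ref. [15]. It obeys (L0) whenever $\omega>0$ for all $E>0$, and $\alpha=1$ is the Gibbs case.

For $\alpha=2$, the gas has $S_{\mathcal R}=\sqrt{n(n+1)}\,\ln E+\mathrm{const}$. Hence

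$$
S_{\mathcal{RR}}(2E)-2S_{\mathcal R}(E)=\left[\sqrt{4n^2+2n}-\sqrt{4n^2+4n}\right]\ln E+\mathrm{const}.
$$

This tends to $-\infty$ as $E\to\infty$, so (L2) fails, as Result 2 requires.

### B. The first and second law without the zeroth

For $\gamma>1$, let $S=f(\Omega)$ with $f(x)=-\ln(x^{-1}+x^{-\gamma})$. This entropy obeys (L1). The function $f$ is increasing, and $f(xy)\ge f(x)+f(y)$, because

$$
(x^{-1}+x^{-\gamma})(y^{-1}+y^{-\gamma})\ge(xy)^{-1}+(xy)^{-\gamma}.
$$

Since $\Omega_{\mathcal{AB}}(E_{\mathcal A}+E_{\mathcal B})\ge\Omega_{\mathcal A}(E_{\mathcal A})\,\Omega_{\mathcal B}(E_{\mathcal B})$, Planck's law holds as well. The zeroth law therefore cannot be dropped from either result.

### C. Ideal gases alone

Let $\mathfrak C$ contain only power laws $\omega\propto E^{\gamma-1}$. The Gibbs reading $\theta=E/\gamma$ obeys (L0). For any analytic $G$ on $(0,\infty)$ with $G''<0$, set $F=G'$ and $S=\gamma\,G(E/\gamma)$. Planck's law then follows from the concavity of $G$. Power laws alone thus leave the scale undetermined, and some further test systems are needed in Result 2.

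## VII. Conclusions

Table I lists the nontrivial entropies allowed by each combination of laws.

| Laws imposed | Positive DoS | With a gap or an upper energy bound |
|---|---|---|
| Zeroth | infinitely many | $S_B$, on the scale $1/T$ [8] |
| First and second | infinitely many | infinitely many |
| Zeroth and first | $c\ln\Omega$ | none |
| Zeroth and second | $c\ln\Omega^{(a)}+bE$ | none |
| All three | $c\ln\Omega$, $c>0$ | none |

*Table I. Solutions up to integration constants. The third and fifth rows assume a deformable system. The fourth row assumes* (G) *and the test systems. The entry $S_B$ requires an absolutely continuous DoS that vanishes at the band edges and is continuously differentiable inside the band.*

For systems with a positive DoS, the conclusion of Ref. [8] depends neither on the list of candidates nor on the decision to average $T$. Both the volume form and the scale follow from the laws, and they follow in two independent ways. The second way uses only thermal contact, so it applies even if one declines to impose adiabatic invariance.

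For bounded spectra, the conclusion is negative. The failure of $S_G$ in the zeroth law and the failure of $S_B$ in the first law are instances of one incompatibility. No new definition can remove it, and any thermodynamics of such finite systems must give up the exact form of one of the two laws.

## VIII. Outlook

Our results assume a continuous DoS, weak coupling and the averaged zeroth law. They do not address the direction of heat flow [12], or the entropy assigned to two bodies after they are separated again [5]. We have not determined whether condition (G) can be dropped, nor classified the solutions of the zeroth and second law on collections that contain only bounded spectra. It would also be useful to know how accurately the zeroth and first law can hold together for a bounded system of given size.

## Appendix A: Large-energy limits

Let $\beta>0$, and let $f_\beta(x)=f(x)e^{-\beta x}$ be integrable on $(0,\infty)$. For $w$ as in Eq. (10),

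$$
e^{-\beta E}(f*w)(E)=\int_0^Ef_\beta(x)\left[1+\varepsilon\cos\kappa(E-x)+Me^{-\beta(E-x)}\right]dx .
$$

The last term tends to zero by dominated convergence. Extending the other two integrals to infinity changes them by $o(1)$. Hence

$$
e^{-\beta E}(f*w)(E)=\hat f(\beta)+\varepsilon\,\mathrm{Re}\big[\hat f(\beta+i\kappa)e^{i\kappa E}\big]+o(1).\tag{A1}
$$

Apply this to $f=\omega_{\mathcal R}*g$ and to $f=u_{\mathcal R}*g$. The transform of the second function is $K$ times that of the first, so

$$
\theta(E)=\frac{K(\beta)+\mathrm{Re}[K(\beta+i\kappa)\zeta e^{i\kappa E}]+o(1)}{1+\mathrm{Re}(\zeta e^{i\kappa E})+o(1)} .
$$

Since $|\zeta|\le\varepsilon<1$, this is Eq. (13).

Next, let $v(E)=e^{\beta E}[E+(\varepsilon/\kappa)\sin\kappa E]$. Dominated convergence gives

$$
\frac{e^{-\beta E}}{E}(f*v)(E)=\int_0^Ef_\beta(x)\,\frac{E-x+(\varepsilon/\kappa)\sin\kappa(E-x)}{E}\,dx\;\longrightarrow\;\hat f(\beta).\tag{A2}
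$$

Taking $f=u_{\mathcal R}*\omega_{\mathcal R}$ and $f=\omega_{\mathcal R}*\omega_{\mathcal R}$ and dividing yields $\theta_{\mathcal{AB}}\to K(\beta)$, as used for Eq. (16).

## Appendix B: Expansion of $1/\Delta$

Put $a_1=K''/(2K')$, $a_2=K'''/(6K')$ and $a_3=K''''/(24K')$, all evaluated at $\beta$. Inverting the Taylor series of $K$ gives

$$
\frac{K'(\beta)}{K(\beta+h)-K(\beta)}=\frac1h-a_1+(a_1^2-a_2)\,h-(a_3-2a_1a_2+a_1^3)\,h^2+O(h^3).
$$

Differentiating the Schwarzian derivative gives

$$
\{K\}'=\frac{K''''}{K'}-\frac{4K''K'''}{K'^2}+\frac{3K''^3}{K'^3}=24\,(a_3-2a_1a_2+a_1^3).
$$

All coefficients of the Laurent series are real. For $h=i\kappa$, the odd powers are therefore imaginary, and the real part is Eq. (20).

## References

[1] E. M. Purcell and R. V. Pound, Phys. Rev. **81**, 279 (1951).

[2] S. Braun *et al.*, Science **339**, 52 (2013).

[3] J. Dunkel and S. Hilbert, Nat. Phys. **10**, 67 (2014).

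[4] D. Frenkel and P. B. Warren, Am. J. Phys. **83**, 163 (2015).

[5] R. H. Swendsen and J.-S. Wang, *Negative temperatures and the definition of entropy*, arXiv:1410.4619.

[6] P. Hänggi, S. Hilbert, and J. Dunkel, *Meaning of temperature in different thermostatistical ensembles*, arXiv:1507.05713.

[7] M. Baldovin, S. Iubini, R. Livi, and A. Vulpiani, *Statistical mechanics of systems with negative temperature*, arXiv:2103.12572.

[8] S. Hilbert, P. Hänggi, and J. Dunkel, Phys. Rev. E **90**, 062116 (2014); arXiv:1408.5382.

[9] J. W. Gibbs, *Elementary Principles in Statistical Mechanics* (1902), Chaps. X and XIV.

[10] P. Hertz, Ann. Phys. (Leipzig) **338**, 225 and 537 (1910).

[11] M. Campisi, Phys. Rev. E **91**, 052147 (2015); arXiv:1411.2425.

[12] M. Ding, *Thermodynamics of finite systems with arbitrary dynamics*, arXiv:2612.40877.

[13] E. C. Titchmarsh, Proc. London Math. Soc. (2) **25**, 283 (1926).

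[14] B. Mandelbrot, Ann. Math. Stat. **33**, 1021 (1962).

[15] *Optimal estimation of temperature in finite-sized system*, arXiv:2501.03927.

[16] M. Planck, *Treatise on Thermodynamics* (Longmans, Green, London, 1903).

[17] Z. Nehari, *Conformal Mapping* (McGraw-Hill, New York, 1952), Chap. V.
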